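\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\Lt}{\mathtt{Lt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ca}{$C^*$-algebra}

\title[Averaging for compact group actions]{Averaging with one element
for compact group actions with the Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

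\begin{document}

\begin{abstract}
We give a short proof of Gardella's theorem that a compact group action
with the Rokhlin property on a $\sigma$-unital \ca\ admits approximately
multiplicative, completely positive contractions into the fixed point
algebra which approximately fix that algebra. Our maps average
$a\mapsto v^*av$ over the group, for a single element $v$, and their
approximate multiplicativity is read off from one identity. The proof uses
no lifting theorem, tensor product or partition of unity. We also derive
the resulting permanence properties of fixed point algebras and crossed
products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Rokhlin property was defined for actions of arbitrary finite groups by
Izumi \cite{Izu}, and for compact groups by Hirshberg and Winter \cite{HW}.
Its main use in structure theory is to carry properties of an algebra $A$
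over to the crossed product. For finite groups this was done by Osaka and
Phillips \cite{OP} and by Santiago \cite{San}, among others.

Gardella \cite{Gar} treated all second-countable compact groups and all
$\sigma$-unital algebras. The central result of that paper, its
Theorem~2.11, provides completely positive contractions $A\to A^\alpha$
which are almost multiplicative and almost the identity on $A^\alpha$. We
call it the \emph{averaging theorem}; it is Theorem~\ref{thm:main} below.
Its consequences are summarized in the next statement, numbered as in
\cite{Gar}. Items (10) and (14) come from \cite{Gar2}.

\begin{thm*}[Gardella]
Let $\alpha$ be an action with the Rokhlin property of a second-countable
compact group $G$ on a $\sigma$-unital \ca\ $A$. Each of the following
passes from $A$ to $A^\alpha$ and to $A\rtimes_\alpha G$:
\begin{enumerate}
\item simplicity; in general, every ideal of either algebra comes from an
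invariant ideal of $A$ (Proposition~\ref{prop:ideals});
\item being a UHF, matroid, AF, AI or A$\T$-algebra, or a direct limit of
one-dimensional NCCW-complexes or of other suitable weakly semiprojective
algebras (Theorem~\ref{thm:limits} and Corollary~\ref{cor:classes});
\item being a Kirchberg algebra (Proposition~\ref{prop:Cuntz});
\item being simple and unital with tracial rank at most one
(Proposition~\ref{prop:TR});
\item being simple, separable and nuclear and satisfying the UCT
(Corollary~\ref{cor:UCT});
\item nuclear dimension at most $d$ (Proposition~\ref{prop:dim});
\item decomposition rank at most $d$ (Proposition~\ref{prop:dim});
\item real rank zero (Proposition~\ref{prop:inv});
\item stable rank one (Proposition~\ref{prop:inv});
\item strict comparison (Proposition~\ref{prop:Cuntz});
\item being simple and unital, with traces determining the order on
projections (Proposition~\ref{prop:Cuntz});
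\item pure infiniteness (Proposition~\ref{prop:Cuntz});
\item being separable and $\D$-stable, for $\D$ strongly self-absorbing
(Proposition~\ref{prop:D});
\item having trivial, free, torsion-free, torsion or finitely generated
$K$-groups (Proposition~\ref{prop:inv});
\item being separable and weakly semiprojective
(Proposition~\ref{prop:wsp}).
\end{enumerate}
For the crossed product in (4), (11), (15) and the unital versions of (2),
the group is assumed to be finite.
\end{thm*}

The last restriction is also present in the body of \cite{Gar}, and it is
needed: crossed products by infinite compact groups are not unital, and
$C(\T)\rtimes\T\cong\K$ is not weakly semiprojective.

The proof of the averaging theorem in \cite{Gar} has four stages. The
Rokhlin homomorphism on $C(G)$ is lifted by the Choi--Effros theorem. The
lifts are made equivariant, then extended to $C(G)\otimes A$, and finally
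restricted to the fixed points of the diagonal action, which are identified
with $A$. An earlier argument mentioned there uses partitions of unity; see
\cite{Gar3} for the circle. Barlak and Szab\'o \cite{BS} gave a conceptual
treatment for separable $A$, also through $C(G)\otimes A$. It produces a
homomorphism $A\to(A^\alpha)_\infty$, from which the Choi--Effros theorem
recovers completely positive maps when $A$ is nuclear. For general $A$ this
conclusion is weaker than the averaging theorem; see Remark~2.12 in
\cite{Gar}.

We lift only one function, a bump at the unit of $G$. This gives an element
$v\in A$, and the required map is
\[
\psi(a)=\int_G\alpha_g(v^*av)\,dg .
\]
It is visibly completely positive and takes values in $A^\alpha$. Its
approximate multiplicativity follows from the identity \eqref{eq:key}.

The closest precedent that we know is due to Osaka and Teruya (Lemma~2.5 in
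\cite{OT}; see also \cite{OT2}). For a conditional expectation $E$ of finite
index with a Rokhlin projection $e$, they set
$\beta(a)=(\mathrm{Index}\,E)E(ae)$ and deduce multiplicativity from
$ae=\beta(a)e$. For an infinite compact group the index is infinite and there
is no such projection. Our observation is that a bump function normalized in
$L^2(G)$ satisfies an approximate form of their identity, with an error that
is controlled by its support and does not involve its supremum norm.

The new material is the proof of Theorem~\ref{thm:main}. Sections~3 and~4
deduce the list above, so that no result of \cite{Gar} is assumed. The
arguments there are condensed versions of known ones, mostly from
\cite{Gar}, \cite{Gar2} and \cite{BS}.

Throughout, $G$ is a second-countable compact group with normalized Haar
measure, $A$ is a nonzero $\sigma$-unital \ca, and
$\alpha\colon G\to\Aut(A)$ is a continuous action. Tensor products are
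minimal and direct limits are sequential.

\section{Averaging with one element}

\subsection{Sequence algebras and the Rokhlin property}
For a \ca\ $C$, put $C_\infty=\ell^\infty(\N,C)/c_0(\N,C)$, and regard $C$ as
the subalgebra of constant sequences. Let $B\subseteq A_\infty$ be the image
of the algebra of bounded sequences on which $G$ acts norm-continuously. We
denote all induced actions by $\alpha$, and write
\[
y_g=\alpha_g(y)\quad\text{and}\quad E(y)=\int_G y_g\,dg
\qquad (y\in B).
\]
The map $E$ is a conditional expectation onto $B^\alpha$, and it can be
computed termwise on representing sequences. For a separable invariant
subalgebra $D\subseteq A$, set
\[
F_\alpha(D,A)=(B\cap D')/\{y\in B\colon yD=Dy=0\}.
\]
Thus an equation in $F_\alpha(D,A)$ holds between arbitrary lifts once it is
multiplied by an element of $D$. The unit of $F_\alpha(D,A)$ is the class of
an invariant sequential approximate unit of $D$, so each of its lifts acts as
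a unit on $D$.

\begin{df}[\cite{HW}, \cite{Gar}]\label{df:Rp}
The action $\alpha$ has the \emph{Rokhlin property} if each separable
invariant subalgebra $D\subseteq A$ admits a unital homomorphism
$\varphi\colon C(G)\to F_\alpha(D,A)$ which intertwines left translation
$\Lt$ with $\alpha$.
\end{df}

We need one inequality. For $x\in B$, an open set $U\subseteq G$ and a
continuous function $z\colon G\to B$, we have
\begin{equation}\label{eq:CS}
\Big\|\int_U x_g^*\,z(g)\,x_g\,dg\Big\|
\le \|E(x^*x)\|\,\sup_{g\in U}\|z(g)\|.
\end{equation}
Indeed, for unit vectors $\xi,\eta$ in a faithful representation of $B$, the
Cauchy--Schwarz inequality gives
$\int_G\|x_g\xi\|\,\|x_g\eta\|\,dg\le\|E(x^*x)\|$.

\subsection{The averaging theorem}

\begin{thm}\label{thm:main}
Suppose that $\alpha$ has the Rokhlin property. Let $F_1\subseteq A$ and
$F_2\subseteq A^\alpha$ be compact, and let $\ep>0$. Then there is a
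completely positive contraction $\psi\colon A\to A^\alpha$, unital if $A$ is
unital, such that
\begin{enumerate}
\item $\|\psi(ab)-\psi(a)\psi(b)\|<\ep$ for all $a,b\in F_1$;
\item $\|\psi(a)-a\|<\ep$ for all $a\in F_2$.
\end{enumerate}
One can take $\psi(a)=E(v^*av)$ for some $v\in A$.
\end{thm}

\begin{proof}
Choose an open neighborhood $U$ of the unit of $G$ such that
\[
\|a\|\,\|b_g-b\|\le\ep/2\qquad (a,b\in F_1,\ g\in U).
\]
Choose $f\in C(G)_+$ with $\int_G f^2=1$ whose support $K$ satisfies
$KK^{-1}\subseteq U$. Then $\int_G\Lt_g(f)^2\,dg=1$, and $f\,\Lt_g(f)=0$ for
$g\notin U$. Let $D\subseteq A$ be a separable invariant subalgebra
containing $F_1\cup F_2$, and the unit of $A$ if there is one. Take $\varphi$
as in Definition~\ref{df:Rp}, and let $x\in B\cap D'$ be any lift of
$\varphi(f)$. Since $x_g$ and $x_g^*$ both lift $\varphi(\Lt_g(f))$, for all
$d\in D$ we have:
\begin{enumerate}
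\item[(a)] $E(x^*x)d=d$;
\item[(b)] $x$ commutes with $x_g^*dx_g$, and their product is zero if
$g\notin U$.
\end{enumerate}

We first normalize $x$. Represent it by a sequence $(v_n)$, and put
$c_n=E(v_n^*v_n)$ and $h(t)=\max(t,\tfrac12)^{-1/2}$. By (a), the invariant
element $h(E(x^*x))$ of the unitization of $B$ acts as a unit on $D$. Hence
replacing $v_n$ by $v_nh(c_n)$ gives another lift of $\varphi(f)$, which we
again call $x$. Now $E(v_n^*v_n)=\min(2c_n,1)\le1$. If $A$ is unital, then
$c_n\to1$ by (a), so equality holds for large $n$.

By \eqref{eq:CS}, the completely positive maps
\[
\psi_n\colon A\to A^\alpha,\quad \psi_n(a)=E(v_n^*av_n),
\qquad\text{and}\qquad
\Psi\colon B\to B^\alpha,\quad \Psi(y)=E(x^*yx),
\]
are contractive. For $a\in A$, the sequence $(\psi_n(a))$ represents
$\Psi(a)$. If $a\in F_2$, then $\Psi(a)=E(x^*x)a=a$ by (a).

Let $a,b\in F_1$. Using (a) again, we get
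\[
\Psi(b)=b+\int_G x_g^*(b_g-b)x_g\,dg .
\]
Let $r$ be the same integral taken over $U$ only. By (b),
\begin{equation}\label{eq:key}
x\,\Psi(b)=(b+r)\,x .
\end{equation}
Multiply on the left by $x^*a$ and apply $E$. Since $\Psi(b)$ is invariant,
the result is $\Psi(a)\Psi(b)=\Psi(ab)+\Psi(ar)$. By \eqref{eq:CS} and the
choice of $U$,
\[
\|\Psi(a)\Psi(b)-\Psi(ab)\|\le\|a\|\,\|r\|\le\ep/2 .
\]
The maps $\psi_n$ are contractive and the sets $F_1$ and $F_2$ are compact,
so $\psi=\psi_n$ satisfies (1) and (2) for all large $n$.
\end{proof}

\begin{rem}
In the arXiv version of \cite{Gar}, a completely positive map
$\theta\colon C(G)\to A$ is extended to $C(G)\otimes A$ by the formula
$f\otimes a\mapsto\theta(f^{1/2})a\theta(f^{1/2})$ for $f\ge0$. This
expression need not be additive in $f$ (take $\theta$ to be the Haar
integral), so that step requires a further argument. No such extension occurs
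above.
\end{rem}

\subsection{Passing to crossed products}
The following reduction is indicated in Remark~2.8 of \cite{Gar}.

\begin{lma}\label{lma:tensor}
If $\alpha$ has the Rokhlin property and $\gamma$ is an action of $G$ on a
separable \ca\ $C$, then $\alpha\otimes\gamma$ has the Rokhlin property.
\end{lma}

\begin{proof}
A separable invariant subalgebra $D_0\subseteq A\otimes C$ lies in
$D\otimes C$ for some separable invariant $D\subseteq A$. If $(e_n)$ is an
invariant approximate unit of $C$, then $(y_n)\mapsto(y_n\otimes e_n)$
induces a unital equivariant homomorphism
$F_\alpha(D,A)\to F_{\alpha\otimes\gamma}(D_0,A\otimes C)$.
\end{proof}

With $\lambda$ the regular representation, there are standard
identifications, natural in $A$,
\begin{equation}\label{eq:cp}
A^\alpha\otimes C=(A\otimes C)^{\alpha\otimes\id},
\qquad
A\rtimes_\alpha G\cong\big(A\otimes\K(L^2(G))\big)^{\alpha\otimes\Ad\lambda}.
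\end{equation}
It is standard that simplicity and properties (3)--(14) pass from $A$ to
$A\otimes\K(L^2(G))$, with $G$ finite in (4) and (11). For these properties
it therefore suffices to treat fixed point algebras. We deal with ideals,
(2) and (15) when we reach them.

\section{Local approximations and direct limits}

From now on, $\alpha$ has the Rokhlin property and $P=A^\alpha$. Let
$S\subseteq A$ be a separable subalgebra. Applying Theorem~\ref{thm:main} to
increasing finite sets with dense unions in $S$ and $S\cap P$, we obtain
completely positive contractions $\psi_n\colon A\to P$, unital if $A$ is,
which induce a homomorphism $S\to P_\infty$ fixing $S\cap P$. For separable
$A$ and $S=A$, this is the last assertion of Theorem~2.11 in \cite{Gar}.

In each proof below, $(\psi_n)$ is such a sequence for an $S$ containing the
elements under discussion. In particular, if $q$ is a noncommutative
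$*$-polynomial with coefficients in $P$ and $y_1,\dots,y_m\in A$, then
\begin{equation}\label{eq:poly}
\limsup_{n\to\infty}\|q(\psi_n(y_1),\dots,\psi_n(y_m))\|
\le\|q(y_1,\dots,y_m)\|.
\end{equation}

\begin{df}
A separable \ca\ $C$ is \emph{weakly semiprojective} \cite{Lor} if, for any
\ca s $B_n$, every homomorphism $C\to\prod B_n/\bigoplus B_n$ lifts to
$\prod B_n$. Given a class $\Cl$, a \ca\ is a \emph{(unital) local
$\Cl$-algebra} if each of its finite subsets lies arbitrarily close to the
image of a (unital) homomorphism from a member of $\Cl$.
\end{df}

A lift of a unital homomorphism is unital in all but finitely many
coordinates. Conversely, for unital $C$ it suffices to lift unital
homomorphisms, since one can cut the $B_n$ down by projections lifting the
image of $1$. So no separate unital notion is needed.

\begin{lma}\label{lma:lift}
Let $C$ be weakly semiprojective and let $\phi\colon C\to A$ be a (unital)
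homomorphism. Then there are homomorphisms $\phi_n\colon C\to P$ (unital for
large $n$) with $\phi_n-\psi_n\phi\to0$ pointwise.
\end{lma}

\begin{proof}
Lift the homomorphism $C\to P_\infty$ induced by $(\psi_n\phi)$.
\end{proof}

\begin{thm}\label{thm:limits}
Let $\Cl$ be a class of separable weakly semiprojective \ca s such that every
nonzero quotient of a member is a (unital) direct limit of members. If $A$ is
a separable (unital) local $\Cl$-algebra, then $P$ is a (unital) direct limit
of members of $\Cl$. If $\Cl$ is closed under tensoring with matrix algebras,
the same holds for $A\rtimes_\alpha G$ (with $G$ finite in the unital case).
\end{thm}

\begin{proof}
The last assertion follows from the first by \eqref{eq:cp}. By
Lemma~\ref{lma:lift}, $P$ is a (unital) local $\Cl$-algebra. What remains is
the intertwining argument of Loring \cite{Lor} and Thiel \cite{Thi}, which we
include in order to cover the unital case. In that case all homomorphisms
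below are unital.

Choose nonzero images $Q_n\subseteq P$ of members of $\Cl$ with
$\dist(a,Q_n)\to0$ for all $a\in P$. Let $\phi\colon C\to P$ be a
homomorphism with $C\in\Cl$, let $F\subseteq C$ and $H\subseteq P$ be finite,
and let $\ep>0$. We claim that there are $C'\in\Cl$ and homomorphisms
$\gamma\colon C\to C'$ and $\phi'\colon C'\to P$ such that, for $c\in F$ and
$a\in H$,
\[
\|\phi'\gamma(c)-\phi(c)\|<\ep,\qquad
\|\gamma(c)\|<\|\phi(c)\|+\ep,\qquad
\dist(a,\phi'(C'))<\ep .
\]
Since $P$ embeds in $\prod Q_n/\bigoplus Q_n$, the map $\phi$ is a pointwise
limit of homomorphisms $\theta_n\colon C\to Q_n$. Fix a large $n$, and write
$Q_n=\varinjlim R_m$ with $R_m\in\Cl$ and canonical maps $\iota_m$. Since
$Q_n$ embeds in $\prod R_m/\bigoplus R_m$, the map $\theta_n$ lifts to
homomorphisms $\sigma_m\colon C\to R_m$. Then $\iota_m\sigma_m\to\theta_n$
pointwise and $\limsup_m\|\sigma_m(c)\|=\|\theta_n(c)\|$. For large $m$, the
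triple $(R_m,\sigma_m,\iota_m)$ proves the claim.

Iterating gives $\phi_k\colon C_k\to P$ and $\gamma_k\colon C_k\to C_{k+1}$.
At step $k$, take $\ep=2^{-k}$, and let $H_k$ consist of the first $k$ terms
of a dense sequence in $P$. Let $F_{k+1}$ contain $\gamma_k(F_k)$, the images
of the first $k$ terms of fixed dense sequences in $C_1,\dots,C_k$, and
elements whose images under $\phi_{k+1}$ approximate $H_k$ within $2^{-k}$.
By the first inequality of the claim, the $\phi_k$ converge to a homomorphism
$\varinjlim C_k\to P$. It is isometric by the second, and has dense range by
the third.
\end{proof}

\begin{cor}\label{cor:classes}
Theorem~\ref{thm:limits} applies to matrix algebras, finite dimensional
algebras, interval algebras, circle algebras and one-dimensional
NCCW-complexes.
\end{cor}

\begin{proof}
Each class is closed under tensoring with matrices and consists of
one-dimensional NCCW-complexes, which are semiprojective by Theorem~6.2.2 in
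\cite{ELP}. A quotient is obtained by discarding some vertices and
restricting to a closed subset of each edge. Write these subsets as
decreasing intersections of finite unions of closed intervals. This exhibits
the quotient as a unital direct limit of algebras in the same class, except
that circle algebras may acquire interval summands. In that case the terms
are unital retracts of circle algebras, and composing the connecting maps
with the retractions and their sections gives a system of circle algebras
with the same limit.
\end{proof}

\begin{cor}\label{cor:UCT}
If $A$ is simple, separable and nuclear and satisfies the UCT, then the same
is true of $P$.
\end{cor}

\begin{proof}
The algebra $P$ is nuclear because it is the range of a conditional
expectation on $A$, and simple by Proposition~\ref{prop:ideals} below. The
UCT Kirchberg algebra $A\otimes\OI\otimes\K$ is a direct limit of UCT
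Kirchberg algebras with finitely generated $K$-theory (Section~8.4 of
\cite{Ror}), and these are weakly semiprojective \cite{Spi}. By
Lemma~\ref{lma:tensor} and Theorem~\ref{thm:limits},
$P\otimes\OI\otimes\K$ is also such a limit, so it satisfies the UCT. It is
$KK$-equivalent to $P$.
\end{proof}

\section{Other structural properties}

\begin{prop}\label{prop:ideals}
Every ideal of $P$ has the form $J\cap P$, and every ideal of
$A\rtimes_\alpha G$ has the form $J\rtimes_\alpha G$, for an invariant ideal
$J$ of $A$.
\end{prop}

\begin{proof}
An ideal $I$ of $P$ generates an invariant ideal $J$ of $A$. Given
$a\in J\cap P$ and $\ep>0$, there are $c_j\in I$ and $y_j,z_j\in A$ with
$\|a-\sum_j y_jc_jz_j\|<\ep$. By \eqref{eq:poly} we may take $y_j,z_j\in P$.
Hence $J\cap P=I$. The second assertion follows from \eqref{eq:cp}, since the
invariant ideals of $A\otimes\K(L^2(G))$ are the $J\otimes\K(L^2(G))$ with
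$J$ invariant.
\end{proof}

\begin{prop}\label{prop:Cuntz}
If $a,b\in(P\otimes\K)_+$ and $a$ is Cuntz subequivalent to $b$ in
$A\otimes\K$, then the same holds in $P\otimes\K$. Consequently, properties
(3), (10), (11) and (12) pass to $P$.
\end{prop}

\begin{proof}
For the first assertion, apply \eqref{eq:poly} to the action
$\alpha\otimes\id_\K$ and to $q(y)=y^*by-a$.

Pure infiniteness is equivalent to $a\oplus a\precsim a$ for all positive $a$
(Theorem~4.16 in \cite{KR}). This gives (12), and also (3), since simplicity,
separability and nuclearity pass to $P$. Strict comparison is equivalent to
the implication $(k+1)[a]\le k[b]\Rightarrow[a]\le[b]$ in the Cuntz semigroup
(Proposition~6.2 in \cite{ERS}), which gives (10).

For (11), let $p,p'$ be projections over $P$ with $\tau(p)<\tau(p')$ for all
tracial states $\tau$ on $P$. Tracial states on $A$ restrict to tracial
states on $P$, so $p\precsim p'$ over $A$, and hence over $P$. The same
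argument covers the versions of (10) for unital algebras that are stated with
normalized traces or quasitraces.
\end{proof}

\begin{prop}\label{prop:inv}
Real rank zero and stable rank one pass to $P$. The map $K_*(P)\to K_*(A)$ is
injective, so the properties in (14) pass to $P$ as well.
\end{prop}

\begin{proof}
Adjoin units, and extend the $\psi_n$ to unital completely positive maps
$A^+\to P^+$ and to matrices. If $a\in P^+$ and $y\in A^+$ is invertible with
$\|a-y\|<\ep$, then for large $n$ the element $\psi_n(y)$ is invertible and
$\|a-\psi_n(y)\|<\ep$. It is self-adjoint if $y$ is. This proves the first
assertion.

Suppose that a unitary $u\in M_k(P^+)$ is joined to $1$ by a path of
unitaries $u_t\in M_k(A^+)$. The path is compact, so for large $n$ the
elements $\psi_n(u_t)$ form a path of invertibles and $\|\psi_n(u)-u\|<1$.
Thus $[u]=0$ in $K_1(P)$. For $K_0$, apply this to $A\otimes C_0(\mathbb{R})$
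and use Bott periodicity.
\end{proof}

\begin{prop}\label{prop:D}
If $A$ is separable and $\D$-stable, with $\D$ strongly self-absorbing, then
so is $P$.
\end{prop}

\begin{proof}
We use Proposition~4.1 in \cite{HRW}, whose $K_1$-injectivity hypothesis is
automatic by \cite{Win}. It says that a separable algebra $C$ is $\D$-stable
if and only if there are completely positive contractions
$\phi\colon\D\to C$ making
\[
\|a\phi(1)-a\|,\qquad \|a\phi(d)-\phi(d)a\|,\qquad
\|a(\phi(dd')-\phi(d)\phi(d'))\|
\]
arbitrarily small on given finite sets of elements $a\in C$ and $d,d'\in\D$.
Given finite sets in $P$ and $\D$, choose such a map $\phi\colon\D\to A$. By
\eqref{eq:poly}, the map $\psi_n\phi$ works for large $n$.
\end{proof}

\begin{prop}\label{prop:dim}
The nuclear dimension and the decomposition rank of $P$ are at most those
of $A$.
\end{prop}

\begin{proof}
Suppose that $A$ has nuclear dimension at most $d$. Given a finite set
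$F\subseteq P$ and $\ep>0$, there are a finite dimensional algebra
$C=C_0\oplus\dots\oplus C_d$, a completely positive contraction
$\sigma\colon A\to C$, and a completely positive map $\rho\colon C\to A$,
contractive and of order zero on each $C_j$, with $\|\rho\sigma(a)-a\|<\ep$
for $a\in F$. Order zero contractions on $C_j$ correspond to homomorphisms on
the cone over $C_j$, which is projective \cite{Lor}. So
Lemma~\ref{lma:lift} gives maps $\rho_n\colon C\to P$ of the same kind with
$\|\rho_n-\psi_n\rho\|\to0$. For large $n$, the pair $(\sigma|_P,\rho_n)$ is
the required approximation. For decomposition rank, $\rho$ is contractive,
and we divide $\rho_n$ by $\max(1,\|\rho_n\|)$, which tends to $1$.
\end{proof}

As in Definition~4.4 of \cite{Gar}, a simple unital algebra $A$ has
\emph{tracial rank at most one} if the following holds. For every finite
$F\subseteq A$, every $\ep>0$ and every nonzero $z\in A_+$, there is a
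homomorphism $\phi\colon C\to A$ from an interval algebra such that, with
$p=\phi(1)$,
\[
\|pa-ap\|<\ep\quad\text{and}\quad\dist(pap,\phi(C))<\ep\qquad(a\in F),
\]
and $1-p$ is equivalent to a projection in $\overline{zAz}$. For tracial rank
zero, $C$ is required to be finite dimensional.

\begin{prop}\label{prop:TR}
If $A$ is simple and unital with tracial rank at most one, or zero, then so
is $P$.
\end{prop}

\begin{proof}
A projection $e$ is equivalent to a projection in $\overline{zAz}$ exactly
when $\|y^*zy-e\|<1$ for some $y\in A$; given $y$, use the partial isometry
$z^{1/2}ye(ey^*zye)^{-1/2}$. Hence, for $F$ and $z$ in $P$, the conditions
above are finitely many strict norm inequalities for $*$-polynomials over $P$
in $y$ and elements of $\phi(C)$. By \eqref{eq:poly} and
Lemma~\ref{lma:lift}, they hold for $\psi_n(y)$ and $\phi_n$ when $n$ is
large.
\end{proof}

\begin{prop}\label{prop:wsp}
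If $A$ is separable and weakly semiprojective, then so is $P$, and so is
$A\rtimes_\alpha G$ when $G$ is finite.
\end{prop}

\begin{proof}
Let $\phi\colon P\to Q=\prod B_m/\bigoplus B_m$ be a homomorphism. It
suffices to extend $\phi$ to $A$, since we can then lift and restrict. Choose
a $*$-linear lift $(\phi_m)$ of $\phi$. Choose increasing finite sets $F_n$
whose union $A_0$ is a dense $*$-subalgebra of $A$ over $\mathbb{Q}[i]$, with
$A_0\cap P$ dense in $P$. There are $m_1<m_2<\cdots$ such that, for all
$m\ge m_n$, the map $\rho=\phi_m\psi_n$ satisfies
\begin{gather*}
\|\rho(a)\|\le\|a\|+\tfrac1n,\qquad
\|\rho(c)-\phi_m(c)\|\le\|\psi_n(c)-c\|+\tfrac1n,\\
\|\rho(ab)-\rho(a)\rho(b)\|\le\|\psi_n(ab)-\psi_n(a)\psi_n(b)\|+\tfrac1n
\end{gather*}
for $a,b\in F_n$ and $c\in F_n\cap P$. Put $\rho_m=\phi_m\psi_n$ for
$m_n\le m<m_{n+1}$. Then $(\rho_m)$ induces a contractive homomorphism
$A_0\to Q$, whose continuous extension to $A$ agrees with $\phi$ on $P$.

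By \eqref{eq:cp}, it remains to see that $A\otimes M_k$ is weakly
semiprojective. We follow Loring's argument for semiprojectivity \cite{Lor}.
Let $\phi\colon A\otimes M_k\to Q$ be a homomorphism and let $h\in A$ be a
strictly positive contraction. By projectivity of the cone over $M_k$, the
map $z\mapsto\phi(h\otimes z)$ lifts to order zero maps
$\rho_m\colon M_k\to B_m$. The hereditary subalgebra generated by $\rho_m(1)$
has the form $H_m\otimes M_k$, with $\rho_m(z)=h_m\otimes z$ for some
$h_m\in H_m$. Since $hAh$ is dense in $A$ and
\[
\phi(hah\otimes e_{ij})
=\phi(h\otimes e_{i1})\,\phi(a\otimes e_{11})\,\phi(h\otimes e_{1j}),
\]
the map $\phi$ is the amplification of a homomorphism
$A\to\prod H_m/\bigoplus H_m$. That homomorphism lifts, and hence so does
$\phi$.
\end{proof}

\end{document}
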